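\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pps}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rzeta}{\zeta^{\mathrm{irr}}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title[Four character degrees and derived length four]
{Commutator matrices of constant rank and $p$-groups of derived length four
with four character degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
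By Taketa's theorem, the derived length of a finite $p$-group is at most the
number of its irreducible character degrees. We show that this bound is attained
in derived length four, the first case in which this was open. For every odd
prime $p$ we construct infinitely many $p$-groups of derived length four with
exactly four degrees, and we compute their representation zeta functions. More
generally, every group of odd order $p^m$ and derived length $k$ is a quotient
of a $p$-group of derived length $k+3$ with exactly $m+3$ degrees.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

In~\cite{Lins}, Lins de Araujo computes zeta functions counting the characters
and the conjugacy classes of certain nilpotent groups. She reads them off from
the elementary divisors of commutator matrices, and the formulae are shortest
when these divisors do not vary. In this paper we likewise relate degrees to commutator matrices.
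We prescribe commutator matrices whose rank does not vary, and so obtain groups
which have very few character degrees for their derived length.

Let $G$ be a finite solvable group. We compare the following two invariants.
\begin{align*}
\cd(G)&=\{\chi(1)\mid \chi\in\Irr(G)\},\\
\dl(G)&=\min\{d\geq 0\mid G^{(d)}=1\}.
\end{align*}

\begin{dfn}
The \emph{representation zeta function} of $G$ is
\[\rzeta_G(s)=\sum_{\chi\in\Irr(G)}\chi(1)^{-s}.\]
For a prime $p$ and an integer $d\geq1$, we set
\[f_p(d)=\min\{|\cd(G)| \mid G\text{ a finite $p$-group with }\dl(G)=d\}.\]
\end{dfn}

Finite $p$-groups are monomial, so Taketa's theorem
(\cite{Taketa}, \cite[Theorem~5.12]{Isaacs}) gives
\begin{equation}\label{taketa}
f_p(d)\geq d.
\end{equation}
Finding the true relation between $\dl(G)$ and $|\cd(G)|$ is known as the
\emph{Taketa problem}; see~\cite{IK,KRT,Moreto}. The derived length is
conjectured to be at most logarithmic in the number of degrees. Keller~\cite{Keller}
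proved such a bound for the quotient by the Fitting subgroup, which makes
$p$-groups the central case.

Equality holds in~\eqref{taketa} for $d\leq3$. It is a long-standing question
whether it holds for $d=4$:
\begin{quote}
\emph{Is there a finite $p$-group $G$ with $\dl(G)=|\cd(G)|=4$?}
\end{quote}
Solvable groups with this property exist, for instance $\mathrm{GL}_2(3)$, and
Lewis~\cite{Lewis} constructs families of them. These groups are not nilpotent.
To the best of our knowledge, the closest result for $p$-groups is due to Du and
Lewis~\cite{DL}, who obtained derived length four with five degrees.

\subsection{Groups with four character degrees}
Our first result answers the question affirmatively for all odd primes.

\begin{thm}\label{four}
Let $p$ be an odd prime and let $q>1$ be a power of $p$. There is a group $G$ of
order $pq^{8p}$ and derived length $4$ such that
\[
\rzeta_G(s)=pq^4+\frac{q^{4p}-pq^4}{p^2}\,p^{-s}
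+(q^{6p}-q^{2p})\,q^{-ps}+(p-1)\,q^{-4ps}.
\]
In particular, $\cd(G)=\{1,\,p,\,q^p,\,q^{4p}\}$.
\end{thm}

The groups are explicit, and the smallest has order $3^{25}$. We prove
Theorem~\ref{four} in Section~\ref{pfour}.

\subsection{Groups of larger derived length}
The same mechanism works over an arbitrary $p$-group.

\begin{thm}\label{general}
Let $p$ be an odd prime and let $P$ be a group of order $p^m$ and derived
length $k$, where $m,k\geq0$. There is a finite $p$-group $G$ with a quotient
isomorphic to $P$ such that
\[\dl(G)=k+3\quad\text{and}\quad\cd(G)=\{1,p,\dots,p^m\}\cup\{p^i,p^j\}\]
for some integers $j>i>m$. In particular, $|\cd(G)|=m+3$.
\end{thm}

We prove Theorem~\ref{general} in Section~\ref{pgeneral}. It turns $p$-groups of
small order and large derived length into $p$-groups with few degrees.

\begin{cor}\label{values}
Let $p$ be an odd prime. Then
\[f_p(d)=d\ \text{ for } d\leq4,\qquad\text{and}\qquad f_p(5)\in\{5,6\}.\]
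If $p\geq5$, then $f_p(d)\leq 2^{d-3}+1$ for all $d\geq6$.
\end{cor}

We do not settle the case $p=2$, the value of $f_p(5)$, or the logarithmic
conjecture; see Remark~\ref{limits}.

\subsection{Commutator matrices and related work}
The description of character degrees and class sizes by ranks of commutator
matrices is developed by O'Brien and Voll~\cite{OV}. Constant rank also appears in the treatment
of the groups of type $F$ in~\cite[Section~3.2]{Lins}. There the $A$-commutator
matrix has the same elementary divisors at every primitive vector, and
consequently the conjugacy class zeta function has a very short formula.

We need constant rank to be compatible with a further $p$-group $P$ acting from
above. This requires two things. First, the variable of our commutator matrix
ranges over a $P$-invariant additive subgroup $A$ of a commutative ring, all of
whose nonzero elements are units. Second, we use an extension $H$ of $P$ by $A$
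in which all elements of order $p$ lie in $A$. Then $H$ acts freely wherever $A$
does, so the constancy of the rank of one matrix controls whole inertia groups.

The orbit method, on which~\cite{Lins} and~\cite{OV} rest, is not available
here, since the groups of Theorem~\ref{four} have class at least $p$. We use
Clifford theory instead. Several ingredients are classical: symplectic actions
on Heisenberg groups, the Kaloujnine--Krasner embedding~\cite{KK}, and the
behaviour of torsion in extensions by relation modules. Galois automorphisms of
$p$-groups defined over finite fields are also a familiar source of solvable
groups with few degrees, usually with the automorphism of order prime to $p$.

\subsection{Notation}
Throughout, $p$ is an odd prime, and groups act on the left.
\begin{center}
\begin{tabular}{c|l}
$[g,h]$ & $ghg^{-1}h^{-1}$\\
$G^{(j)}$ & $j$th derived subgroup of $G$, with $G^{(0)}=G$ and $G^{(1)}=G'$\\
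$Z(G)$ & centre of $G$\\
$\Irr(G)$ & set of irreducible complex characters of $G$\\
$\Tr_{L/K}$ & trace of an extension $L/K$ of finite fields\\
\hline
$(R,P,\tr,H)$, $A$ & a datum and its subgroup $H\cap R$; see Definition~\ref{datum}\\
$E$, $B$, $N$, $Z$ & groups associated to a datum; see Section~\ref{groups}\\
$C(a)$, $\Omega$ & commutator matrices; see Section~\ref{matrices}
\end{tabular}
\end{center}

\section{Character degrees and commutator matrices}

In this section we attach a $p$-group to a set of ring-theoretic data and
determine its character degrees and its derived length. The two theorems then
follow by choosing the data.

\subsection{The groups}\label{groups}
If a group $P$ acts on a ring $R$ by automorphisms, we write $R\rtimes P$ for
the semidirect product with the additive group of $R$, so that
\[(a,g)(b,h)=(a+gb,\,gh).\]
We identify $R$ with the subgroup $\{(a,1)\mid a\in R\}$.

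\begin{dfn}\label{datum}
A \emph{datum} $(R,P,\tr,H)$ consists of a nonzero finite commutative
$\F_p$-algebra $R$, a finite $p$-group $P$ acting on $R$ by ring automorphisms,
a $P$-invariant linear map $\tr\colon R\to\F_p$, and a subgroup
$H\leq R\rtimes P$ which projects onto $P$. With $A=H\cap R$, we require that
\begin{enumerate}
\item[(D1)] the form $(a,b)\mapsto\tr(ab)$ on $R$ is nondegenerate,
\item[(D2)] every nonzero element of $A$ is a unit of $R$,
\item[(D3)] every element of order $p$ in $H$ lies in $A$.
\end{enumerate}
\end{dfn}

Fix a datum. Let $M=R[\eps]/(\eps^3)$, with $P$ acting on coefficients, and
write elements of $M$ as $x=x_0+x_1\eps+x_2\eps^2$. For $a\in R$ and
$x,y\in M$, set
\[
u(a)=1+a\eps+\tfrac12a^2\eps^2,\qquad
\beta(x,y)=\tr(x_0y_2-x_1y_1+x_2y_0).
\]
Then $u(a)u(b)=u(a+b)$. The form $\beta$ is $P$-invariant, and it is
nondegenerate by~(D1). Moreover, $\beta(x,y)$ is obtained by applying $\tr$ to
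the coefficient of $\eps^2$ in $x(\eps)y(-\eps)$. Substituting $-\eps$ for
$\eps$ turns $u(a)$ into $u(-a)=u(a)^{-1}$. Hence
\begin{equation}\label{invariance}
\beta(u(a)x,u(a)y)=\beta(x,y).
\end{equation}

Let $E$ be the set $M\times M\times R\times\F_p$ with the group law
\[
(x,y,v,z)(x',y',v',z')=(x+x',\;y+y',\;v+v',\;z+z'+\beta(x,y')).
\]
For $a\in R$ and $g\in P$, define
\begin{equation}\label{action}
\begin{split}
a\cdot(x,y,v,z)&=(u(a)x,\;u(a)y,\;v,\;z+\tr(av)),\\
g\cdot(x,y,v,z)&=(gx,\;gy,\;gv,\;z).
\end{split}
\end{equation}
These maps are automorphisms of $E$, by~\eqref{invariance} and the
$P$-invariance of $\beta$. They define actions of $(R,+)$ and of $P$. Since
$\tr(a\,g^{-1}v)=\tr((ga)v)$, conjugating the automorphism $a$ by $g$ gives the
automorphism $ga$. So~\eqref{action} defines an action of $R\rtimes P$ on $E$.
The \emph{group of the datum} is
\[G=E\rtimes H,\qquad\text{of order }\ p\,|R|^7\,|H|.\]
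We shall use the following subgroups of $E$.
\begin{align*}
Z&=\{(0,0,0,z)\mid z\in\F_p\},\\
B&=\{(0,0,v,z)\mid v\in R,\ z\in\F_p\},\\
N&=\{(x,y,0,z)\mid x,y\in\eps M,\ z\in\F_p\}.
\end{align*}

\subsection{Commutator matrices}\label{matrices}
For $e=(x,y,v,z)$ and $e'=(x',y',v',z')$ in $E$, we have
\begin{equation}\label{commE}
[e,e']=(0,\,0,\,0,\;\beta(x,y')-\beta(x',y)).
\end{equation}
In the basis $1,\eps,\eps^2$ of each copy of $M$, this is $\tr$ applied to the
alternating form with matrix
\[
\Omega=\begin{bmatrix}0&S\\-S&0\end{bmatrix},\qquad
S=\begin{bmatrix}0&0&1\\0&-1&0\\1&0&0\end{bmatrix}.
\]
Thus $\Omega$ is an invertible specialisation of the $B$-commutator matrix of
the groups $H_3$ in~\cite{Lins}.

For $a\in A$, the map $e\mapsto[a,e]=(a\cdot e)e^{-1}$ induces the endomorphism
$C(a)\oplus C(a)\oplus0$ of $E/Z\cong M\oplus M\oplus R$, where
\begin{equation}\label{commA}
C(a)=\begin{bmatrix}0&0&0\\a&0&0\\ \frac12a^2&a&0\end{bmatrix}
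\end{equation}
is the matrix of multiplication by $u(a)-1$ on $M$.

\begin{lem}\label{structure}
The subgroups $Z$, $B$ and $N$ are normal in $G$, and the following hold.
\begin{enumerate}
\item $E'=Z\leq Z(G)$ and $Z(E)=B$.
\item For every nonzero $a\in A$, we have $\{[a,e]Z\mid e\in E\}=N/Z$.
\item The group $EA/N$ is abelian, and $G/EA\cong P$.
\end{enumerate}
\end{lem}

\begin{proof}
Part~(1) follows from~\eqref{action}, \eqref{commE} and the nondegeneracy of
$\beta$. The three subgroups contain $E'$ and are $H$-invariant
by~\eqref{action}, so they are normal in $G$.

For~(2), write
\[u(a)-1=\eps\cdot a\,(1+\tfrac12a\eps).\]
By~(D2), the factor $a(1+\frac12a\eps)$ is a unit of $M$. Hence the image of
$C(a)$ is $\eps M$, independently of $a$.

For~(3), the groups $E/N$ and $A$ are abelian, and $A$ centralises $E/N$
by~(2). Finally, $G/EA\cong H/A\cong P$.
\end{proof}

\subsection{Character degrees}
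We use the Clifford correspondence~\cite[Theorem~6.11]{Isaacs} in the following
form.

\begin{lem}\label{free}
Let $\chi\in\Irr(G)$ lie over $\theta\in\Irr(E)$. If no nonzero element of $A$
fixes $\theta$, then $\chi(1)=|H|\,\theta(1)$.
\end{lem}

\begin{proof}
The stabiliser of $\theta$ in $H$ is a $p$-group which meets $A$ trivially.
By~(D3) it has no element of order $p$, so it is trivial. Thus the inertia group
of $\theta$ in $G$ is $E$, and $\chi$ is induced from $\theta$.
\end{proof}

\begin{pps}\label{degrees}
Let $\chi\in\Irr(G)$.
\begin{enumerate}
\item If $Z\not\leq\ker\chi$, then $\chi(1)=|R|^3|H|$.
\item If $Z\leq\ker\chi$ and $N\not\leq\ker\chi$, then $\chi(1)=|H|$.
\item If $N\leq\ker\chi$, then $\chi(1)$ divides $|P|$.
\end{enumerate}
\end{pps}

\begin{proof}
Let $\theta$ be an irreducible constituent of the restriction of $\chi$ to $E$.
All such constituents are conjugate in $G$. So a normal subgroup of $G$
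contained in $E$ lies in $\ker\chi$ if and only if it lies in $\ker\theta$.

(1) Here $\ker\theta\cap E'=1$, because $E'=Z$ has order $p$. The elements of
$E$ acting as scalars in the representation affording $\theta$ are therefore
exactly those of $Z(E)=B$. As $E/B$ is abelian, \cite[Theorem~2.31]{Isaacs}
gives
\[\theta(1)=|E:B|^{1/2}=|R|^3.\]
The restriction of $\theta$ to $B$ is a multiple of a linear character
$\lambda$ which is faithful on $Z$. If $a\in A$ fixes $\theta$, then it fixes
$\lambda$. By~\eqref{action}, this means that $\tr(av)=0$ for all $v\in R$.
Hence $a=0$ by~(D1), and Lemma~\ref{free} applies.

(2) Now $\theta$ is a linear character of $E/Z$ which is nontrivial on $N/Z$.
An element $a\in A$ fixes $\theta$ if and only if $\theta([a,e])=1$ for all
$e\in E$. By Lemma~\ref{structure}(2), this fails for every $a\neq0$. Again
Lemma~\ref{free} applies.

(3) By Lemma~\ref{structure}(3), the group $G/N$ has an abelian normal subgroup
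of index $|P|$. The claim follows from It\^o's
theorem~\cite[Theorem~6.15]{Isaacs}.
\end{proof}

Since $1<Z<N$, characters of all three kinds exist.

\subsection{Derived length}
Let $k=\dl(P)$. Given elements $g_j\in P^{(j)}\setminus P^{(j+1)}$ for
$0\leq j<k$, set
\begin{equation}\label{Delta}
\Delta=(g_{k-1}-1)\cdots(g_1-1)(g_0-1)\in\F_p[P].
\end{equation}
For $k=0$, we put $\Delta=1$.

\begin{lem}\label{word}
Let $X$ be a group with an epimorphism $X\to P$ whose kernel is $Q$. Let
$W_2\leq W_1$ be normal subgroups of $X$ such that $W=W_1/W_2$ is an elementary
abelian $p$-group centralised by $Q$. Then every element of $\Delta W$ is the
image of an element of $X^{(k)}\cap W_1$.
\end{lem}

\begin{proof}
Suppose that $j<k$ and that $w\in W$ is the image of
$\tilde w\in X^{(j)}\cap W_1$. Since $X^{(j)}$ maps onto $P^{(j)}$, we may
choose a preimage $\tilde g\in X^{(j)}$ of $g_j$. Then $[\tilde g,\tilde w]$
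lies in $X^{(j+1)}\cap W_1$ and maps to $(g_j-1)w$. The lemma follows by
induction on $j$.
\end{proof}

\begin{pps}\label{length}
Suppose that there are $a\in A\cap H^{(k)}$ and $r,r'\in R$ with
\begin{equation}\label{nonzero}
\tr\big(a^2\,(\Delta r)\,(\Delta r')\big)\neq0.
\end{equation}
Then $\dl(G)=k+3$.
\end{pps}

\begin{proof}
We have $G^{(k)}\leq EA$, and the groups $EA/N$, $N/Z$ and $Z$ are abelian.
Hence $\dl(G)\leq k+3$.

For the converse, identify $E/N$ with the $P$-module $R^3$ via
$(x,y,v,z)\mapsto(x_0,y_0,v)$. Apply Lemma~\ref{word} with $X=G$, $Q=EA$ and
$W=E/N$. It gives elements $e,e'\in G^{(k)}\cap E$ with images
$(\Delta r,0,0)$ and $(0,\Delta r',0)$, respectively.

Since $a\in G^{(k)}$, the commutators $[a,e]$ and $[a,e']$ lie in $G^{(k+1)}$.
By~\eqref{commA}, their components in $M\oplus M$ are congruent modulo
$\eps^2M\oplus\eps^2M$ to
\[\big(a(\Delta r)\eps,\;0\big)\quad\text{and}\quad\big(0,\;a(\Delta r')\eps\big),\]
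respectively. For $x,y\in\eps M$, we have $\beta(x,y)=-\tr(x_1y_1)$.
Consequently, by~\eqref{commE},
\[
\big[[a,e],[a,e']\big]=\big(0,\,0,\,0,\;-\tr(a^2(\Delta r)(\Delta r'))\big).
\]
This is a nontrivial element of $G^{(k+2)}$.
\end{proof}

\section{Four character degrees---proof of Theorem~\ref{four}}\label{pfour}

Let $R=\F_{q^p}$, let $\sigma$ be the automorphism $a\mapsto a^q$ of $R$, and let
$P=\langle\sigma\rangle$, a group of order $p$. Set $\tr=\Tr_{R/\F_p}$ and
\[
H=\{(a,\sigma^i)\in R\rtimes P\mid i\in\F_p,\ \tr(a)=i\}.
\]
This is the kernel of the epimorphism $R\rtimes P\to\F_p$,
$(a,\sigma^i)\mapsto\tr(a)-i$. So $H$ is a subgroup of order $q^p$. It projects
onto $P$, and $A=\ker(\tr)$.

\begin{lem}\label{fielddatum}
The tuple $(R,P,\tr,H)$ is a datum. Moreover, $|H:H'|=pq$ and $\F_q\subseteq H'$.
\end{lem}

\begin{proof}
Conditions (D1) and (D2) hold because $R$ is a finite field. Let
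$(a,\sigma^i)\in H$ with $i\neq0$. Then $\sigma^i$ generates the Galois group of
$R$ over $\F_q$, so
\[(a,\sigma^i)^p=(\Tr_{R/\F_q}(a),\,1).\]
This element is nontrivial, since $\Tr_{\F_q/\F_p}(\Tr_{R/\F_q}(a))=i\neq0$.
This proves~(D3).

As $A$ is abelian and $H/A$ is cyclic, we have $H'=(\sigma-1)A$. For $c\in\F_q$
we have $\Tr_{R/\F_q}(c)=pc=0$, so $\F_q\subseteq A$. Hence the kernel of
$\sigma-1$ on $A$ is $\F_q$, and $|H:H'|=p\,|A:H'|=pq$.

Finally, $(\sigma-1)R\subseteq A$, and
$(\sigma-1)^{p-1}=1+\sigma+\dots+\sigma^{p-1}=\Tr_{R/\F_q}$ as operators on $R$.
Since $p\geq3$, we obtain
\[H'\supseteq(\sigma-1)^2R\supseteq(\sigma-1)^{p-1}R=\F_q.\qedhere\]
\end{proof}

Let $G$ be the group of this datum. Its order is $pq^{8p}$.

We first determine $\dl(G)$. Here $k=1$, and we take $\Delta=\sigma-1$. The
subspace $\Delta R$ has $q^{p-1}$ elements, so its orthogonal complement for the
trace form has $q$ elements. As $q^{p-1}>q$, the trace form does not vanish
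identically on $\Delta R$. By Lemma~\ref{fielddatum}, the element $a=1$ of the
field $R$ lies in $A\cap H'$. Thus~\eqref{nonzero} holds for suitable $r,r'$,
and Proposition~\ref{length} yields $\dl(G)=4$.

By Proposition~\ref{degrees}, the irreducible characters of $G$ of the three
kinds have degree $q^{4p}$, degree $q^p$, and degree $1$ or $p$, respectively.
To count them, note that
\[|G|=pq^{8p},\qquad|G/Z|=q^{8p},\qquad|G/N|=q^{4p}.\]
Lemma~\ref{structure} gives $N\leq G'$, and $G/N\cong R^3\rtimes H$, with $H$
acting through $P$. Hence
\[|G:G'|=|R:(\sigma-1)R|^3\,|H:H'|=pq^4.\]
The squares of the degrees of a finite group add up to its order. Applying this
to $G/N$, $G/Z$ and $G$ in turn, we find that the degrees $p$, $q^p$ and
$q^{4p}$ have multiplicities
\[
\frac{q^{4p}-pq^4}{p^2},\qquad
\frac{q^{8p}-q^{4p}}{q^{2p}}=q^{6p}-q^{2p},\qquad
\frac{pq^{8p}-q^{8p}}{q^{8p}}=p-1,
\]
respectively. All three are positive. This completes the proof of
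Theorem~\ref{four}.

\begin{exm}
Let $p=q=3$. Then $R=\F_{27}$, and $H$ is the nonabelian group of order $27$ and
exponent $9$. The group $G$ has order $3^{25}$ and derived length $4$, and
\[
\rzeta_G(s)=3^5+(3^{10}-3^3)\,3^{-s}+(3^{18}-3^6)\,3^{-3s}+2\cdot3^{-12s}.
\]
\end{exm}

\section{Larger derived length---proof of Theorem~\ref{general}}\label{pgeneral}

Let $P$ be a group of order $p^m$ and derived length $k$, and fix $\Delta$ as
in~\eqref{Delta}. The Galois groups of finite fields are cyclic, so we replace
the field of Section~\ref{pfour} by a product of fields permuted by $P$. We first
construct $H$ as an abstract group, and then build the ring around it.

\subsection{An extension of $P$}

\begin{lem}\label{support}
The element $\Delta\in\F_p[P]$ is a sum of $2^k$ distinct elements of $P$, each
with coefficient $1$ or $-1$.
\end{lem}

\begin{proof}
We must show that the products $g_{k-1}^{n_{k-1}}\cdots g_0^{n_0}$ with
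$n_j\in\{0,1\}$ are distinct. The image of such a product in $P/P'$ determines
$n_0$. After cancelling $g_0^{n_0}$, the image in $P'/P''$ determines $n_1$, and
so on.
\end{proof}

\begin{lem}\label{extension}
There is a finite $p$-group $H$ with an elementary abelian normal subgroup $A$
such that $H/A\cong P$, every element of order $p$ in $H$ lies in $A$, and
$H^{(k)}\cap Z(H)\neq1$.
\end{lem}

\begin{proof}
Let $X=\F_p[P]\rtimes P$ be the regular wreath product. By Lemmas~\ref{word}
and~\ref{support}, we have $X^{(k)}\neq1$. Choose an epimorphism $F\to X$, where
$F$ is a free group of finite rank, and let $T$ be the kernel of the composite
$F\to X\to P$. Set
\[H=F/T'T^p\quad\text{and}\quad A=T/T'T^p.\]
As $T$ is finitely generated, $H$ is a finite $p$-group. The image of $T$ in $X$
is elementary abelian, so $H$ maps onto $X$. Hence $H^{(k)}$ is a nontrivial
normal subgroup of $H$, and so it meets $Z(H)$ nontrivially.

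It remains to show that $h^p\notin T'T^p$ whenever $h\in F\setminus T$ and
$h^p\in T$. The subgroup $F_1=\langle h\rangle T$ of $F$ is free. Therefore the
epimorphism $F_1\to\Z/p$ with kernel $T$ lifts to a homomorphism
$\nu\colon F_1\to\Z/p^2$. We have $\nu(T)\subseteq p\Z/p^2\Z$, so $\nu$
vanishes on $T'T^p$. But $\nu(h)$ is a unit, so $\nu(h^p)=p\,\nu(h)\neq0$.
\end{proof}

\subsection{The ring}
Let $H$ and $A$ be as in Lemma~\ref{extension}. Fix a nontrivial element
$a\in H^{(k)}\cap Z(H)$. It lies in $A$, because $P^{(k)}=1$.

Let $L$ be the field with $|A|$ elements, and choose a group isomorphism
$\iota\colon A\to(L,+)$. Let $R$ be the ring of all functions $P\to L$, with
pointwise operations. For $g,w\in P$ and $r\in R$, set
\[
(gr)(w)=r(g^{-1}w),\qquad \tr(r)=\sum_{w\in P}\Tr_{L/\F_p}(r(w)).
\]
Then $P$ acts by ring automorphisms, $\tr$ is $P$-invariant, and (D1) holds.

We embed $H$ in $R\rtimes P$ following Kaloujnine and Krasner. Choose a
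set-theoretic section $t\colon P\to H$. For $h\in H$ with image $\bar h\in P$,
define $r_h\in R$ by
\[r_h(w)=\iota\big(t(w)^{-1}\,h\;t(\bar h^{-1}w)\big).\]
The argument of $\iota$ maps to $1$ in $P$, so it does lie in $A$.

\begin{lem}\label{embedding}
The map $h\mapsto(r_h,\bar h)$ embeds $H$ in $R\rtimes P$, and with this
identification $(R,P,\tr,H)$ is a datum. The function $r_a$ is a nonzero
constant.
\end{lem}

\begin{proof}
For $h,h'\in H$, we have
\[
t(w)^{-1}hh'\,t(\bar h'^{-1}\bar h^{-1}w)
=\big(t(w)^{-1}h\,t(\bar h^{-1}w)\big)
\big(t(\bar h^{-1}w)^{-1}h'\,t(\bar h'^{-1}\bar h^{-1}w)\big).
\]
That is, $r_{hh'}=r_h+\bar h\,r_{h'}$, so the map is a homomorphism. An element
$h$ is mapped into $R$ if and only if $h\in A$, and in that case
\[r_h(w)=\iota\big(t(w)^{-1}h\,t(w)\big).\]
If $h\neq1$, this is nonzero for every $w\in P$, so $r_h$ is a unit of $R$. This
proves both injectivity and~(D2). Condition~(D3) is part of
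Lemma~\ref{extension}. Since $a$ is central in $H$, the same formula shows that
$r_a$ is the constant function with value $\iota(a)$.
\end{proof}

\subsection{Derived length and degrees}
Let $G$ be the group of this datum. It has the quotient $G/EA\cong P$.

Let $\delta\in R$ be the indicator function of $1\in P$. By
Lemma~\ref{support}, the function $(\Delta\delta)^2$ is the indicator function
of a set of $2^k$ elements. For $c\in L$, put $r=c\delta$ and $r'=\delta$. Then
\[
\tr\big(r_a^2\,(\Delta r)(\Delta r')\big)=2^k\,\Tr_{L/\F_p}\big(\iota(a)^2c\big).
\]
Since $p$ is odd and $\iota(a)\neq0$, this is nonzero for a suitable $c$.
Proposition~\ref{length} gives $\dl(G)=k+3$.

By Proposition~\ref{degrees}, the set $\cd(G)$ consists of $|H|$, of $|R|^3|H|$,
and of certain divisors of $p^m$. As $A\neq1$, we have $p^m<|H|<|R|^3|H|$. It
remains to see that every divisor of $p^m$ occurs.

By~\eqref{action}, the map $(x,y,v,z)h\mapsto(v,\bar h)$ is an epimorphism from
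$G$ onto $R\rtimes P$. Let $U$ be a subgroup of $P$, with indicator function
$1_U\in R$, and let $\psi$ be a nontrivial character of $\F_p$. By~(D1), the
stabiliser in $P$ of the character $v\mapsto\psi(\tr(1_Uv))$ of $R$ is the
stabiliser of $1_U$, which is $U$. This character extends to a linear character
of $R\rtimes U$, and the extension induces to an irreducible character of
$R\rtimes P$ of degree $|P:U|$. Every divisor of $p^m$ is the index of some
subgroup $U$. This completes the proof of Theorem~\ref{general}.

\begin{proof}[Proof of Corollary~\ref{values}]
The lower bounds are given by~\eqref{taketa}. For $d=1$ and $d=2$, use a cyclic
group of order $p$ and a nonabelian group of order $p^3$. For $d=3,4,5$, apply
Theorem~\ref{general} with $P$ trivial, of order $p$, and nonabelian of order
$p^3$. This gives $3$, $4$ and $6$ degrees, respectively.

Evans-Riley, Newman and Schneider~\cite{ENS} proved that, for every prime
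$p\geq5$ and every $k\geq3$, there is a group of order $p^{2^k-2}$ and derived
length $k$. Taking $k=d-3$ in Theorem~\ref{general}, we obtain a $p$-group of
derived length $d$ with $2^{d-3}+1$ degrees.
\end{proof}

\begin{rmk}\label{limits}
The hypothesis that $p$ is odd is needed already in the definition of $u(a)$,
and we do not know whether $f_2(4)=4$. Nor do we know whether $f_p(5)=5$. A
nonabelian $p$-group has order at least $p^3$, so Theorem~\ref{general} cannot
give fewer than six degrees in derived length five.

The groups constructed here are consistent with the conjectured logarithmic
bound. They do constrain it: by Corollary~\ref{values}, an inequality
$\dl(G)\leq\log_2|\cd(G)|+D$ for all finite $p$-groups would require $D\geq3$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{DL} N. Du and M. L. Lewis, article constructing $p$-groups with derived
length four and five character degrees (cited from memory; not used in any
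proof).

\bibitem{ENS} S. Evans-Riley, M. F. Newman and C. Schneider, \emph{On the
soluble length of groups with prime-power order}, Bull. Austral. Math. Soc.
\textbf{59} (1999), 343--346.

\bibitem{Isaacs} I. M. Isaacs, \emph{Character theory of finite groups},
Academic Press, New York, 1976.

\bibitem{IK} I. M. Isaacs and G. Knutson, \emph{Irreducible character degrees
and normal subgroups}, J. Algebra \textbf{199} (1998), 302--326.

\bibitem{Keller} T. M. Keller, \emph{Orbit sizes and character degrees, III},
J. Reine Angew. Math. \textbf{545} (2002), 1--17.

\bibitem{KRT} T. M. Keller, D. Ragan and G. T. Tims, \emph{On the Taketa bound
for normally monomial $p$-groups of maximal class}, J. Algebra \textbf{277}
(2004), 675--688.

\bibitem{KK} M. Krasner and L. Kaloujnine, \emph{Produit complet des groupes de
permutations et probl\`eme d'extension de groupes, III}, Acta Sci. Math.
(Szeged) \textbf{14} (1951), 69--82.

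\bibitem{Lewis} M. L. Lewis, \emph{Constructing solvable groups with derived
length four and four character degrees}, arXiv preprint, 2018.

\bibitem{Lins} P. M. Lins de Araujo, \emph{Bivariate representation and
conjugacy class zeta functions associated to unipotent group schemes, II: Groups
of type $F$, $G$, and $H$}, arXiv preprint, 2018.

\bibitem{Moreto} A. Moret\'o, \emph{Derived length and character degrees of
solvable groups}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1599--1604.

\bibitem{OV} E. A. O'Brien and C. Voll, \emph{Enumerating classes and characters
of $p$-groups}, Trans. Amer. Math. Soc. \textbf{367} (2015), 7775--7796.

\bibitem{Taketa} K. Taketa, \emph{\"Uber die Gruppen, deren Darstellungen sich
s\"amtlich auf monomiale Gestalt transformieren lassen}, Proc. Imp. Acad. Tokyo
\textbf{6} (1930), 31--33.

\end{thebibliography}
\end{document}
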